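\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ok}{\overline k}
\newcommand{\piet}{\pi^{\textup{\'et}}}

\title[Splitting of fiber spaces via slopes on curves]{A short proof of the splitting theorem for algebraic fiber spaces with nef relative anti-canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f:X\to Y$ be an algebraic fiber space over a perfect field $k$ of characteristic $p>0$, with $-K_{X/Y}$ nef and with strongly $F$-regular geometric generic fiber. Ejiri proved that $f$ becomes a product over a finite cover of $Y$ if $k\subseteq\overline{\mathbb F_p}$, if $\piet(Y)$ is finite, or if $Y$ is abelian and $-K_X$ is semi-ample. We give a short proof, for pairs, which uses no weak positivity theorem, no fiber powers of $X$ and no prior knowledge that $f$ is flat. It compares slopes on curves on the two sides of one map built from the trace of Frobenius. In the semi-ample case the base need not be abelian.
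\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Splitting theorems}
A fibration $f:X\to Y$ with nef relative anti-canonical divisor has little room to vary. Over $\mathbb C$ it is locally constant, by the work of Cao and H\"oring \cite{Cao19,CH19}. If $-K_{X/Y}$ is semi-ample, results of Ambro \cite{Amb05} make it a product over a finite \'etale cover.

In positive characteristic, suppose that the geometric generic fiber is strongly $F$-regular. Patakfalvi and Zdanowicz \cite{PZ19} obtained flatness, and also isotriviality over $\overline{\mathbb F_p}$ and in the semi-ample case. Ejiri then proved the following theorem, for which we give a simpler proof. The statements in this section are for smooth varieties, and the proofs cover normal pairs.

\begin{thm}[{\cite[Theorem~1.1]{Eji23}; special case of Theorem~\ref{thm:split}}]\label{thm:split-intro}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties over a perfect field $k=H^0(Y,\cO_Y)$ of characteristic $p>0$. Assume that $-K_{X/Y}$ is nef and that the geometric generic fiber is strongly $F$-regular. Then there is a $Z$-isomorphism $X\times_YZ\cong V\times_kZ$, where $V$ is a disjoint union of copies of a strongly $F$-regular projective variety, in each of the following cases:
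\begin{enumerate}[$(1)$]
\item $Y$ is separably rationally connected, with $Z=Y$;
\item $\piet(Y)=0$, with $Z\to Y$ a suitable iterate of Frobenius;
\item $\piet(Y)$ is finite or $k\subseteq\overline{\mathbb F_p}$, with $Z\to Y$ a suitable finite \'etale cover composed with an iterate of Frobenius.
\end{enumerate}
\end{thm}

The same method handles the semi-ample case.

\begin{thm}[Special case of Theorem~\ref{thm:sa}]\label{thm:sa-intro}
Let $f$ be as in Theorem~\ref{thm:split-intro}, and let $y\in Y(k)$. If $-K_{X/Y}$ is semi-ample, then $X\times_YZ\cong X_y\times_kZ$ for a finite cover $Z\to Y$. If $Y$ is an abelian variety and $y=0$, the cover can be taken to be an isogeny.
\end{thm}

The abelian case is \cite[Theorem~1.4]{Eji23}. Y.~Zhang \cite{Zha26} gave another approach to it for $F$-split varieties, and Fan and L.~Zhang \cite{FZ26} removed its hypothesis on the generic fiber. For other bases Theorem~\ref{thm:sa-intro} appears to be new. It answers \cite[Question~1.16]{Eji23} whenever $Y$ has a rational point.

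\subsection{Positivity of direct images}
The substance of Theorem~\ref{thm:split-intro} lies in the next statement.

\begin{thm}[{\cite[Theorem~1.18]{Eji23}; special case of Theorem~\ref{thm:flat}}]\label{thm:flat-intro}
For $f$ as in Theorem~\ref{thm:split-intro}, some $f$-ample divisor $A$ has $f_*\cO_X(mA)$ numerically flat for all $m\ge0$.
\end{thm}

The only earlier proof that we know is Ejiri's. It establishes a global generation theorem of Popa--Schnell type and deduces a weak positivity theorem for generalized pairs. The latter is applied to a fiber power of $X$ over $Y$, with the boundary perturbed by a determinantal divisor. That proof also needs the equidimensionality theorem of \cite{PZ19} and the behavior of strong $F$-regularity in products and in families. The papers \cite{Zha26,FZ26} draw further consequences from numerical flatness.

We use none of these results. Put $N=-K_{X/Y}$ and $q=p^e$, and assume that the fibers are connected. Let $L$ be sufficiently ample, and put $\cE=f_*\cO_X(L)$. Multiplication followed by the trace of Frobenius gives a map
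\[
f_*\cO_X\bigl((q-1)(L+N)\bigr)\longrightarrow \mathcal Hom(\cE,F_Y^{e*}\cE).
\]
Our main observation is that strong $F$-regularity makes this map generically surjective for large $e$ (Proposition~\ref{prop:key}). Pull it back to a curve, and let $\mu$ and $\mu^-$ denote the slope and the minimal slope. As $N$ is nef, the source has minimal slope at least $(q-1)\mu^-(\cE)$. Therefore
\[
(q-1)\mu^-(\cE)\le q\mu^-(\cE)-\mu(\cE),
\]
which forces $\mu^-(\cE)=\mu(\cE)$. The equality leaves no room for a cokernel, so this map and the trace map are surjective everywhere. This proves that $f$ is flat, and it extends the computation to every curve in $Y$. The one vanishing theorem involved is Fujita's.

Several ingredients are borrowed. The plan of trivializing numerically flat direct images, and the choice $A=(\operatorname{rank}\cE)L-f^*\det\cE$, come from \cite{Cao19,CH19,PZ19,Eji23}. Proving positivity by Frobenius traces, Fujita vanishing and a self-improving bound is the method of \cite{Pat14}, with roots in the work of Viehweg. The use of degrees to pass from generic surjectivity of a trace map to surjectivity appears in \cite[\S4]{Eji23}. Finally, we deduce Theorem~\ref{thm:split-intro} from Theorem~\ref{thm:flat-intro} as Ejiri does, using the same three facts on vector bundles (Proposition~\ref{prop:bundles}).

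Section~\ref{sec:notation} sets up trace maps and slopes, and Section~\ref{sec:surj} proves the surjectivity statements. Theorems~\ref{thm:flat-intro} and~\ref{thm:split-intro} are proved in Section~\ref{sec:nef}, and Theorem~\ref{thm:sa-intro} in Section~\ref{sec:sa}.

\section{Notation and terminology}\label{sec:notation}
Varieties are integral. A \emph{pair} consists of a normal variety and an effective $\mathbb Q$-divisor on it. We write $F$ for the absolute Frobenius. A \emph{Frobenius--\'etale cover} of $Y$ is a composite $Z=Y'\xrightarrow{F^a}Y'\to Y$, where $a\ge0$ and $Y'\to Y$ is a connected finite \'etale cover. We view $Z$ as a $k$-scheme through $Y$.

\begin{setting}\label{set}
Let $k$ be a perfect field of characteristic $p>0$, let $(X,\Delta)$ be a projective pair, and let $f:X\to Y$ be a surjective morphism onto a smooth projective variety. We take the ground field to be $H^0(Y,\cO_Y)$. We assume that
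\begin{itemize}
\item $N:=-K_{X/Y}-\Delta$ is nef and $\mathbb Z_{(p)}$-Cartier;
\item the geometric generic fiber $(G,\Delta_G)$, taken over $K:=\overline{k(Y)}$, is strongly $F$-regular. Thus $G$ is normal, but it may be disconnected.
\end{itemize}
Fix $d>0$ such that $(p^d-1)N$ is Cartier. The letters $e,e'$ always denote positive multiples of $d$, and $q=p^e$, $q'=p^{e'}$. For a Cartier divisor $M$ on $X$ we put
\[
\cE[M]:=f_*\cO_X(M).
\]
\end{setting}

\subsection{Trace maps}
Let $f_e:X_e\to Y$ be the base change of $f$ by $F_Y^e$, and factor $F_X^e$ as $X\xrightarrow{\rho}X_e\xrightarrow{w}X$. Since $Y$ is smooth, $w$ is finite and flat with relative dualizing sheaf $f_e^*\omega_Y^{1-q}$. Duality for the finite morphisms $w$ and $F_X^e$ gives
\begin{equation}\label{eq:dual}
\rho_*\cO_X((q-1)N)\cong\mathcal Hom_{X_e}\bigl(\rho_*\cO_X((q-1)\Delta),\cO_{X_e}\bigr),
\end{equation}
whether or not $f$ is flat. Evaluation at $1$ is the relative trace map
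\[
\phi_e:\rho_*\cO_X((q-1)N)\to\cO_{X_e}.
\]
Let $B$ and $M$ be Cartier divisors. Twisting $\phi_e$ by $w^*\cO_X(M)$ and applying $f_{e*}$, we get by flat base change
\[
T_e(M):\cE[(q-1)N+qM]\to F_Y^{e*}\cE[M].
\]
The rule $u\mapsto\bigl(s\mapsto T_e(M)(us)\bigr)$ then defines
\[
\Phi_e(B,M):\cE[(q-1)N+qM-B]\to\mathcal Hom\bigl(\cE[B],F_Y^{e*}\cE[M]\bigr).
\]

These constructions commute with the flat base change $\operatorname{Spec}K\to Y$. As $K$ is perfect, this base change identifies $\rho$ with $F_G^e$, and $\phi_e$ with the usual trace map
\[
\tau_e:F^e_*\cO_G((q-1)N)\cong\mathcal Hom\bigl(F^e_*\cO_G((q-1)\Delta_G),\cO_G\bigr)\to\cO_G .
\]
We need two standard properties of $\tau_e$.
\begin{enumerate}
\item[(T1)] Up to a nonzero constant, $\tau_{e+e'}=\tau_{e'}\circ F^{e'}_*\bigl(\tau_e\otimes\cO_G((q'-1)N)\bigr)$.
\item[(T2)] For $x\in G$ and $0\ne s\in\cO_{G,x}$, there are an $e$ and a germ $u$ at $x$ such that $\tau_e(us)$ is a unit.
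\end{enumerate}
Property (T2) is the definition of strong $F$-regularity, in which the exponent may be replaced by any multiple \cite[\S3]{SS10}. Taking $s=1$ and using (T1), we see that every $\tau_e$ is surjective.

\subsection{Slopes}
A \emph{curve} is smooth, projective and connected over $\ok$. For a nonzero vector bundle $\cV$ on a curve $C$, put
\[
\mu(\cV)=\frac{\deg\cV}{\operatorname{rank}\cV},\qquad \mu^-(\cV)=\inf\frac{\deg\mathcal Q}{\deg\nu}.
\]
The infimum runs over finite morphisms of curves $\nu:C'\to C$ and invertible quotients $\mathcal Q$ of $\nu^*\cV$. Thus $\cV$ is nef exactly when $\mu^-(\cV)\ge0$. Twisting by a line bundle adds its degree to $\mu^-$, so $\mu^-$ is finite. The pullbacks $\nu^*$ and $F^*$ multiply $\mu^-$ by $\deg\nu$ and by $p$. The $\mu^-$ of a direct sum is the minimum over the summands. The next lemma is well known; part (2) goes back to Barton \cite{Bar71}.

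\begin{lem}\label{lem:slope}
Let $\cV$ and $\cW$ be nonzero vector bundles on $C$.
\begin{enumerate}[$(1)$]
\item If $\cV\to\cW$ is generically surjective, then $\mu^-(\cV)\le\mu^-(\cW)$.
\item $\mu^-(\cV\otimes\cW)\ge\mu^-(\cV)+\mu^-(\cW)$.
\item $\mu^-(\cV)\le\mu(\cV)$, and $\mu^-(\cV^\vee\otimes\cW)\le\mu^-(\cW)-\mu(\cV)$.
\item If $\cV\to\cW$ is generically surjective and $\mu^-(\cV)\ge\mu(\cW)$, then it is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. Let $g$ be the genus of $C$. By Serre duality, a bundle with $\mu^-\ge2g$ is globally generated. Hence $F^{a*}\cV$ becomes globally generated after a twist of degree $2g-\lfloor p^a\mu^-(\cV)\rfloor$, and likewise for $\cW$. Take the tensor product, divide by $p^a$ and let $a\to\infty$ to get (2). The surjection $\cV^{\otimes\operatorname{rank}\cV}\to\det\cV$ now gives the first inequality in (3). Applying it to $\nu^*\cV^\vee\otimes\mathcal Q$, for invertible quotients $\mathcal Q$ of $\nu^*\cW$, gives the second. In (4), the image has full rank and slope at least $\mu(\cW)$, so it equals $\cW$.
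\end{proof}

A vector bundle $\cV$ on $Y$ is \emph{numerically flat} if $\cV$ and $\cV^\vee$ are nef. Equivalently, $\mu^-(\gamma^*\cV)=\mu(\gamma^*\cV)=0$ for every curve $\gamma:C\to Y$.

\section{Surjectivity theorems}\label{sec:surj}
Throughout this section we are in Setting~\ref{set}, with $k$ algebraically closed.

\subsection{Choice of a polarization}
We recall relative Fujita vanishing \cite[Theorem~1.5]{Kee03}. Let $g$ be a projective morphism of schemes of finite type over a field, $\mathcal H$ a $g$-ample line bundle and $\mathcal K$ a coherent sheaf. Then there is an $l_0$ such that $R^ig_*(\mathcal K\otimes\mathcal H^l\otimes\mathcal P)=0$ for all $i>0$, all $l\ge l_0$ and all $g$-nef line bundles $\mathcal P$.

\begin{lem}\label{lem:L}
Let $L$ be a sufficiently large multiple of an ample Cartier divisor on $X$. Then the following hold for all nef Cartier divisors $P$ and $P'$.
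\begin{enumerate}[$(1)$]
\item $\cO_X(L+P)$ and $\cE[L+P]$ are globally generated. The latter is locally free on any open set over which $f$ is flat.
\item $\cE[L+P]\otimes\cE[L+P']\to\cE[2L+P+P']$ is surjective.
\item $T_d(L+P)$ is surjective on any open set over which $\phi_d$ is surjective.
\item $T_e(L+P)$ is generically surjective for every $e$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply Fujita vanishing to finitely many sheaves. The ideal of the graph of $f$, for the projection $X\times Y\to Y$, gives the global generation of $\cE[L+P]$. The same argument with $\mathrm{id}_X$ in place of $f$ treats $\cO_X(L+P)$. The sheaf $\cO_X$, for the morphism $f$, gives local freeness by cohomology and base change. The ideal of the diagonal of $X\times X$, for $f\times f$, gives (2). The sheaf $\ker\phi_d$, for $f_d$, gives (3).

As $\tau_d$ is surjective, (3) implies (4) for $e=d$. The general case follows by induction from (T1), since $(q'-1)N+q'(L+P)$ is again the sum of $L$ and a nef Cartier divisor.
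\end{proof}

\subsection{Interpolation by trace maps}
The following proposition is the only place where we need more from strong $F$-regularity than the surjectivity of $\tau_e$. Its local part is a familiar property of the splitting ideals of Aberbach and Enescu \cite{AE05}.

\begin{prop}\label{prop:key}
Suppose that $G$ is connected. Let $B$ be a Cartier divisor on $X$, and let $M=L+P$ with $L$ and $P$ as in Lemma~\ref{lem:L}. Then $\Phi_e(B,M)$ is generically surjective for all $e\gg0$.
\end{prop}
\begin{proof}
We work on $G$. Choose a basis $s_1,\dots,s_n$ of $H^0(G,B)$, and define
\[
\psi_e:F^e_*\cO_G((q-1)N-B)\to\cO_G^{\oplus n},\qquad u\mapsto\bigl(\tau_e(us_1),\dots,\tau_e(us_n)\bigr).
\]
We must show that $\psi_e\otimes\cO_G(M)$ is surjective on global sections for $e\gg0$.

For a closed point $x\in G$, consider the $K$-subspaces
\[
I_e=\{s\in H^0(G,B)\mid \tau_e(us)\in\mathfrak m_x\text{ for all germs $u$ at $x$}\}.
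\]
They decrease with $e$, by (T1) and the surjectivity of $\tau_{e'}$. Their intersection is zero by (T2), because $G$ is integral. Having finite dimension, they vanish for $e\gg0$. Since
\[
\sum_i c_i\tau_e(us_i)=\tau_e\Bigl(u\sum_i c_i^qs_i\Bigr)\qquad(c_i\in K),
\]
this means that no nonzero linear form on $K^n$ kills the image of $\psi_e$ at $x$. So $\psi_e$ is surjective at $x$ for $e\gg0$. By (T1), the open set where $\psi_e$ is surjective grows with $e$. We can therefore fix an $e$ for which $\psi_e$ is surjective on all of $G$.

Put $M'=(q'-1)N+q'M$. By (T1), the map induced by $\psi_{e+e'}\otimes\cO_G(M)$ on global sections is the composite
\[
H^0\bigl(G,(q-1)N+qM'-B\bigr)\xrightarrow{\ \psi_e\ }H^0(G,M')^{\oplus n}\xrightarrow{\ \tau_{e'}\ }H^0(G,M)^{\oplus n}.
\]
As $M'-q'L$ is nef, Fujita vanishing for $\ker\psi_e$ makes the first arrow surjective for $e'\gg0$. The second is surjective by Lemma~\ref{lem:L}~(4).
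\end{proof}

\subsection{A criterion for flatness}
The next lemma concerns $F$-pure morphisms in the sense of Hashimoto \cite[\S2]{Has10}. Over a smooth base it has a direct proof.

\begin{lem}\label{lem:flat}
If $\phi_e$ is surjective for every $e$, then $f$ is flat.
\end{lem}
\begin{proof}
Let $x\in X$ be a closed point, and put $S=\cO_{X,x}$ and $R=\cO_{Y,f(x)}$. By the local criterion for flatness, it suffices to show that a regular system of parameters $t_1,\dots,t_n$ of $R$ is $S$-regular.

Put $J=(t_1,\dots,t_{i-1})S$ and suppose that $at_i\in J$. Then $a^qt_i^q\in J$. The chain of ideals $(J:t_i^j)$ stabilizes, so $a^qt_i^{q-1}\in J$ for large $q$. By \eqref{eq:dual}, there is an $S\otimes_RR^{1/q}$-linear map $S^{1/q}\to S\otimes_RR^{1/q}$ sending $1$ to $1$. Taking $q$-th roots and applying this map, we get
\[
a\otimes t_i^{(q-1)/q}\in\bigl(t_1^{1/q},\dots,t_{i-1}^{1/q}\bigr)\bigl(S\otimes_RR^{1/q}\bigr).
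\]
The monomials $\prod t_j^{b_j/q}$ with $0\le b_j<q$ form an $S$-basis of $S\otimes_RR^{1/q}$. Comparing the coefficients of $t_i^{(q-1)/q}$ gives $a\in J$.
\end{proof}

\section{Algebraic fiber spaces with nef relative anti-canonical divisor}\label{sec:nef}
We first prove numerical flatness and then deduce the splitting. The following theorem contains \cite[Theorem~4.2~(2)]{Eji23}, where $X$ is assumed to be Cohen--Macaulay.

\begin{thm}\label{thm:flat}
In Setting~\ref{set}, let $X\xrightarrow{h}W\xrightarrow{\pi}Y$ be the Stein factorization of $f$. Then $f$ is flat and $\pi$ is \'etale. Let $L$ be a sufficiently large multiple of an ample Cartier divisor, and put
\[
r=\operatorname{rank}h_*\cO_X(L),\qquad A=rL-h^*\det h_*\cO_X(L).
\]
Then $f_*\cO_X(mA)$ is a numerically flat vector bundle for every $m\ge0$, and $(f_*\cO_X(A))^{\otimes m}\to f_*\cO_X(mA)$ is surjective for every $m\ge1$.
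\end{thm}
\begin{proof}
The assertions can be checked on the components of $X_{\ok}$, so we assume that $k=\ok$. Until Step~\ref{st:stein} we also assume that $W=Y$, so that $G$ is connected. Take $L$ as in Lemma~\ref{lem:L}. Let $U\subseteq Y$ be the largest open set over which $f$ is flat and $\phi_d$ is surjective. It is nonempty, since $\tau_d$ is surjective.

For a curve $\gamma:C\to Y$ meeting $U$, put
\[
\cE_C[M]=(\gamma^*\cE[M])/\text{torsion},\qquad \alpha=\mu^-(\cE_C[L]).
\]
Multiplication and $T_e$ induce maps between these vector bundles, and hence so does $\Phi_e$.

\begin{step}\label{st:lower}
We show that, for $m\ge1$ and every nef Cartier divisor $P$,
\begin{equation}\label{eq:lower}
\mu^-(\cE_C[mL+P])\ge m\alpha .
\end{equation}
Let $\lambda=\inf_P\mu^-(\cE_C[L+P])$. By Lemma~\ref{lem:L}~(1), we have $0\le\lambda\le\alpha$. By Lemmas~\ref{lem:L}~(2) and~\ref{lem:slope}, the left side of \eqref{eq:lower} is at least $(m-1)\alpha+\lambda$. For $q=p^d$, Lemma~\ref{lem:L}~(3) now gives
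\begin{equation}\label{eq:boot}
q\,\mu^-(\cE_C[L+P])\ge\mu^-\bigl(\cE_C[(q-1)N+q(L+P)]\bigr)\ge(q-1)\alpha+\lambda .
\end{equation}
Taking the infimum over $P$ yields $\lambda\ge\alpha$, and \eqref{eq:lower} follows.
\end{step}

\begin{step}\label{st:upper}
We compute the slopes on curves that meet a smaller open set. Let $B=mL+P$, where $m\ge1$ and $P$ is a Cartier divisor with $P\equiv tN$ for some $t\ge0$. (The case $P\neq0$ is needed only in Section~\ref{sec:sa}.) By Proposition~\ref{prop:key}, we can fix an $e$ with $q>m+t$ such that $\Phi_e(B,L)$ is generically surjective. Let $U_B\subseteq U$ be the open set on which it is surjective. If $C$ meets $U_B$, then
\begin{equation}\label{eq:Phi}
\cE_C[(q-1)N+qL-B]\longrightarrow\cE_C[B]^\vee\otimes F^{e*}\cE_C[L]
\end{equation}
is generically surjective. The divisor on the left is the sum of $(q-m)L$ and a nef divisor. So \eqref{eq:lower} and Lemma~\ref{lem:slope}~(1),~(3) give
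\[
(q-m)\alpha\le q\alpha-\mu(\cE_C[B]),
\]
that is, $\mu(\cE_C[B])\le m\alpha$. Together with \eqref{eq:lower}, this shows that
\begin{equation}\label{eq:equal}
\mu^-(\cE_C[B])=\mu(\cE_C[B])=m\alpha .
\end{equation}
\end{step}

\begin{step}\label{st:flat}
We show that $U=Y$. Fix any $e$ and a closed point $x\in X$. Choose a curve $\delta:C\to X$ through $x$ such that $\gamma=f\circ\delta$ meets both $U_L$ and the open set where $T_e(L)$ is surjective. Consider
\[
\cE_C[(q-1)N+qL]\xrightarrow{\ T_e(L)\ }F^{e*}\cE_C[L]\longrightarrow F^{e*}\delta^*\cO_X(L).
\]
The first bundle has $\mu^-\ge q\alpha$ by \eqref{eq:lower}, and the second has slope $q\alpha$ by \eqref{eq:equal}. So the first arrow is surjective by Lemma~\ref{lem:slope}~(4). The second arrow is evaluation, and it is surjective because $\cO_X(L)$ is globally generated.

The composite sends a local section $u$ of $\cE[(q-1)N+qL]$ to the pullback under $\rho\circ\delta$ of the section $\phi_e(u)$ of $w^*\cO_X(L)$. Hence some $\phi_e(u)$ does not vanish at $\rho(x)$. As $\rho$ is bijective, $\phi_e$ is surjective. By Lemma~\ref{lem:flat}, $f$ is flat, and so $U=Y$.
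\end{step}

\begin{step}\label{st:all}
We show that \eqref{eq:equal} holds on every curve. All the sheaves $\cE[L+P]$ with $P$ nef are now locally free, so \eqref{eq:Phi} is the pullback of $\Phi_e(B,L)$. Through any closed point of $Y$ there is a curve meeting $U_B\cap U_L$. On this curve the source of \eqref{eq:Phi} has $\mu^-\ge(q-m)\alpha$, and the target has slope $(q-m)\alpha$ by \eqref{eq:equal}. So \eqref{eq:Phi} is surjective by Lemma~\ref{lem:slope}~(4). By Nakayama's lemma $U_B=Y$, and Step~\ref{st:upper} applies to all curves.

In particular, $\det\cE[L]$ has degree $r\alpha$ on every curve. Therefore
\[
f_*\cO_X(mA)=\cE[mrL]\otimes(\det\cE[L])^{-m}
\]
has $\mu^-=\mu=0$ on every curve, and so it is numerically flat. The assertion on multiplication follows from Lemma~\ref{lem:L}~(2). This proves the theorem when the fibers are connected.
\end{step}

\begin{step}\label{st:stein}
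We treat the general case. As $G$ is reduced, $\pi$ is separable. Let $R\ge0$ be its ramification divisor on the smooth locus $W^\circ$ of $W$. Over $W^\circ$ we have $-K_{X/W}-\Delta=N+h^*R$. Thus, for $q=p^d$, the trace map of $h$ over $W^\circ$ reads
\[
h_*\cO_X((q-1)N+qM)\otimes\cO_{W^\circ}((q-1)R)\to F^{d*}h_*\cO_X(M).
\]
The proof of Lemma~\ref{lem:L}~(1)--(3) applies to $h$, with (3) taken over $W^\circ$. Repeat Step~\ref{st:lower} for $h$ on the normalization $C$ of a general complete intersection curve in $W$, which lies in $W^\circ$. Inequality \eqref{eq:boot} gains a term, and it yields
\[
q\lambda\ge(q-1)\alpha+\lambda+(q-1)R\cdot C .
\]
Since $\lambda\le\alpha$, we get $R\cdot C\le0$, so $R=0$. By purity of the branch locus, $\pi$ is \'etale.

Now $h$ satisfies Setting~\ref{set} and has connected fibers, so the theorem holds for $h$. It follows for $f$, because $\pi_*$ preserves numerical flatness. Indeed, on a Galois closure of $\pi$, the bundle $\pi_*\cV$ becomes a direct sum of pullbacks of $\cV$.\qedhere
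\end{step}
\end{proof}

The next theorem is \cite[Theorem~4.5]{Eji23}, without the hypothesis that $(X,\Delta)$ is strongly $F$-regular.

\begin{thm}\label{thm:split}
In Setting~\ref{set}, there is a $Z$-isomorphism
\[
(X_Z,\Delta_Z)\cong(V,\Gamma)\times_kZ,
\]
where $(V,\Gamma)$ is a disjoint union of copies of a strongly $F$-regular projective pair, in each of the following cases:
\begin{enumerate}[$(1)$]
\item $Y$ is separably rationally connected, with $Z=Y$;
\item $\piet(Y_{\ok})=0$, with $Z\to Y$ a suitable iterate of Frobenius;
\item $\piet(Y)$ is finite, with $Z\to Y$ a suitable Frobenius--\'etale cover;
\item $k\subseteq\overline{\mathbb F_p}$, with $Z\to Y$ a suitable Frobenius--\'etale cover.
\end{enumerate}
\end{thm}

The proof uses three known facts on vector bundles, and a lemma.

\begin{prop}\label{prop:bundles}
Let $\cV$ be a numerically flat vector bundle on a smooth projective variety $Y$ over an algebraically closed field $k$ of characteristic $p>0$.
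\begin{enumerate}[$(1)$]
\item If $Y$ is separably rationally connected, then $\cV$ is trivial \cite{BdS13}.
\item If $\piet(Y)=0$, then $F^{a*}\cV$ is trivial for some $a$ \cite[Proposition~8.2]{Lan12}.
\item If $k=\overline{\mathbb F_p}$, then $\cV$ becomes trivial on a Frobenius--\'etale cover \textup{(}\cite{LS77,Lan11}; see \cite[Lemma~2.5]{PZ19}\textup{)}.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:product}
Let $A$ be as in Theorem~\ref{thm:flat}. Let $\nu:Z\to Y$ be a finite surjective morphism from a smooth variety, and put $k'=H^0(Z,\cO_Z)$. If $\nu^*f_*\cO_X(A)$ is trivial, then
\[
(X_Z,\Delta_Z)\cong(V,\Gamma)\times_{k'}Z
\]
over $Z$, where $(V,\Gamma)$ is projective, strongly $F$-regular and possibly disconnected. Moreover, $\cO_{X_Z}(A_Z)$ is pulled back from $V$.
\end{lem}
\begin{proof}
A globally generated numerically flat bundle is trivial. Indeed, choose sections forming a basis at the generic point. Their determinant is a nonzero section of a numerically trivial line bundle, so it vanishes nowhere.

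Thus $\nu^*f_*\cO_X(mA)$ is trivial for every $m\ge1$. The multiplication maps between these bundles are given by constant matrices. As $\nu$ is flat, taking $\operatorname{Proj}$ gives $X_Z\cong V\times_{k'}Z$, with $\cO_{X_Z}(A_Z)$ the pullback of $\cO_V(1)$. Since $V_K\cong G$, the scheme $V$ is normal.

Over the smooth locus of $V$, the pullback of $K_{X/Y}$ is $\mathrm{pr}_1^*K_V$. So for a general closed point $v$ of any component of $V$, the restriction of the nef divisor $N_Z$ to $\{v\}\times Z$ is $\mathbb Q$-linearly equivalent to $-\Delta_Z|_{\{v\}\times Z}$. Hence $\{v\}\times Z$ misses $\operatorname{Supp}\Delta_Z$. Thus no component of $\Delta_Z$ dominates a component of $V$, which means that $\Delta_Z=\Gamma\times Z$ for some $\Gamma$. Finally, $(V,\Gamma)$ is strongly $F$-regular because its base extension $(G,\Delta_G)$ is.
\end{proof}

\begin{rem}\label{rem:field}
In Lemma~\ref{lem:product}, the fibers of $(X,\Delta)$ over $Y(\ok)$, polarized by $A$, are all isomorphic. Suppose that $(V_0,\Gamma_0)$ is defined over $k$ and becomes isomorphic to these fibers over $\ok$. The fiber over a point of $Y(k)$ is an example. After replacing $Z$ by $Z\times_{k'}k''$ for a finite extension $k''/k'$, we then have $(X_Z,\Delta_Z)\cong(V_0,\Gamma_0)\times_kZ$.
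\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Apply Proposition~\ref{prop:bundles} to $f_*\cO_X(A)$ over $\ok$, passing first to the universal \'etale cover in case (3). Finite \'etale covers descend to a finite extension of $k$, and triviality of a bundle descends along field extensions. So $f_*\cO_X(A)$ becomes trivial on a cover $Z\to Y$ of the stated type, and Lemma~\ref{lem:product} applies. In cases (1) and (2), we have $k'=k$ and $X_Z$ is irreducible, so we are done.

In cases (3) and (4), it remains to find $(V_0,\Gamma_0)$ as in Remark~\ref{rem:field} that has the stated form. Suppose first that $f$ has connected fibers. In case (3), $\operatorname{Gal}(\ok/k)$ is a quotient of $\piet(Y)$ and hence finite. So $k=\ok$ by the Artin--Schreier theorem, and any closed fiber will do.

In case (4), let $k_0\subseteq k$ be a finite field over which $f$, $\Delta$ and $A$ are defined, and let $\sigma$ be the Frobenius automorphism of $\ok/k_0$. Embed the fiber $(V',\Gamma')$ over some $y\in Y(\ok)$ in $\mathbb P^n_{\ok}$ by the complete linear system of $A|_{V'}$. Its conjugate is the fiber over $\sigma(y)$, so $\sigma(V',\Gamma')=a(V',\Gamma')$ for some $a\in\mathrm{GL}_{n+1}(\ok)$. By Lang's theorem \cite{Lang56}, $a=\sigma(b)^{-1}b$ for some $b\in\mathrm{GL}_{n+1}(\ok)$. Then $b(V',\Gamma')$ is fixed by $\sigma$, so it descends to $k_0$.

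If the fibers are not connected, apply this to $h:X\to W$ over $k_1=H^0(W,\cO_W)$. Regard the resulting pair as a pair over $k$, and take $\deg\pi/[k_1:k]$ copies of it.
\end{proof}

If in (3) only the geometric group $\piet(Y_{\ok})$ is finite, the first paragraph of the proof still gives a product over $k'$. By Remark~\ref{rem:field}, it gives one over $k$ when $Y(k)\ne\emptyset$.

\section{Algebraic fiber spaces with semi-ample relative anti-canonical divisor}\label{sec:sa}
When $N$ is semi-ample, Proposition~\ref{prop:key} also bounds the monodromy of the direct images. For abelian $Y$, the following theorem recovers \cite[Theorem~5.8]{Eji23}.

\begin{thm}\label{thm:sa}
In Setting~\ref{set}, suppose that $N\sim_{\mathbb Q}D+f^*Q$, where $D$ is a semi-ample $\mathbb Q$-Cartier divisor on $X$ and $Q$ is a numerically trivial $\mathbb Q$-divisor on $Y$. Then $Q\sim_{\mathbb Q}0$. For each $y\in Y(k)$, there is a Frobenius--\'etale cover $Z\to Y$ with
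\[
(X_Z,\Delta_Z)\cong(X_y,\Delta|_{X_y})\times_kZ
\]
over $Z$. If $Y$ is an abelian variety and $y=0$, the same holds for an isogeny $Z\to Y$.
\end{thm}

The next lemma is a non-abelian form of the count of line bundles in Ejiri's proof. The S-fundamental group scheme was applied to these fibrations in \cite{Zha26}.

\begin{lem}\label{lem:finite}
Assume that $k=\ok$. Let $\cV$ be a numerically flat vector bundle on $Y$ with a generically surjective map $(\cV^{\otimes(q-1)})^{\oplus n}\to F^{e*}\cV$. Then $\cV$ becomes trivial on a Frobenius--\'etale cover.
\end{lem}
\begin{proof}
Choose a closed point $y$ at which the map is surjective. The fiber at $y$ identifies the tensor category of numerically flat bundles with that of finite-dimensional representations of an affine group scheme $\pi^S(Y,y)$ \cite{Lan11}. If a representation factors through a quotient group, then the corresponding bundle is trivialized by a torsor under that quotient \cite[Proposition~2.9]{Nor82}.

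Let $\Pi\subseteq\mathrm{GL}(\cV|_y)$ be the image of $\pi^S(Y,y)$, with matrix coefficients $x_{ij}\in k[\Pi]$. The bundle $F^{e*}\cV$ is the subbundle of $\operatorname{Sym}^q\cV$ spanned by $q$-th powers, so its matrix coefficients are the $x_{ij}^q$. By hypothesis, each $x_{ij}^q$ is therefore a linear combination of monomials of degree $q-1$ in the matrix coefficients of $\cV$. Hence the algebra $k[x_{ij}]$ is spanned by the monomials with all exponents less than $q$. Its localization $k[\Pi]$ is thus finite-dimensional.

For $a\gg0$, the functions $x_{ij}^{p^a}$ are constant on each component of the finite scheme $\Pi$. So the representation attached to $F^{a*}\cV$ factors through the finite \'etale group $\pi_0(\Pi)$, and $F^{a*}\cV$ becomes trivial on a finite \'etale cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
Let $L$, $r$ and $A$ be as in Theorem~\ref{thm:flat}. We claim that $Q\sim_{\mathbb Q}0$ and that $f_*\cO_X(A)$ becomes trivial on a Frobenius--\'etale cover. The splitting then follows from Lemma~\ref{lem:product} and Remark~\ref{rem:field}. If $Y$ is abelian, every Frobenius--\'etale cover of $Y_{\ok}$ is dominated by a multiplication map $[n]$, by the Serre--Lang theorem \cite[\S18]{Mum70}. In that case we apply Lemma~\ref{lem:product} to $[n]:Y\to Y$.

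To prove the claim we may extend $k$ to $\ok$ and, as $\pi$ is \'etale, replace $Y$ by a component of $W$. So assume that $k=\ok$ and that $f$ has connected fibers. Put $\cE=\cE[L]$. A multiple of $Q$ lies in the divisible group $\operatorname{Pic}^0(Y)$, so there is a Cartier divisor $Q_0\sim_{\mathbb Q}(p^d-1)Q$. Then
\[
D_0:=(p^d-1)N-f^*Q_0
\]
is Cartier and semi-ample. Choose $i>0$ such that $|iD_0|$ is free. By Serre's finiteness theorem, $\bigoplus_{j\ge0}\cE[L+jD_0]$ is finitely generated over $\cO_Y\otimes\operatorname{Sym}H^0(X,iD_0)$. Hence there is a $J$ such that every $\cE[L+jD_0]$ with $j\ge0$ is a quotient of a direct sum of copies of
\[
\cF:=\bigoplus_{j=0}^J\cE[L+jD_0].
\]

By Proposition~\ref{prop:key}, we can fix an $e$ such that $\Phi_e(L,L+jD_0)$ is generically surjective for $0\le j\le J$. Put $c=(q-1)/(p^d-1)$. The source of this map is
\[
\cE[(q-1)L+(c+qj)D_0]\otimes\cO_Y(cQ_0).
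\]
By Lemma~\ref{lem:L}~(2) and the choice of $J$, we obtain a generically surjective map
\[
\bigoplus\cF^{\otimes(q-1)}\otimes\cO_Y(cQ_0)\longrightarrow\cE^\vee\otimes F^{e*}\cF .
\]
Take its $r$-th tensor power, compose with $(\cE^\vee)^{\otimes r}\to(\det\cE)^{-1}$, and twist by $(\det\cE)^{1-q}\otimes\cO_Y(-qrcQ_0)$. The result is a generically surjective map
\[
\bigoplus\cV^{\otimes(q-1)}\to F^{e*}\cV,\qquad\text{where}\quad\cV:=\cF^{\otimes r}\otimes(\det\cE)^{-1}\otimes\cO_Y(-rcQ_0).
\]
The bundle $\cV$ is numerically flat, because \eqref{eq:equal} holds for $B=L+jD_0$ on every curve. By Lemma~\ref{lem:finite}, it becomes trivial on a Frobenius--\'etale cover $Z\to Y$.

Both $\det\cE$ and $\cE[rL]$ are quotients of $\cF^{\otimes r}$. So $\cO_Y(-rcQ_0)$ and $f_*\cO_X(A)\otimes\cO_Y(-rcQ_0)$ are quotients of $\cV$. On $Z$ they are globally generated and numerically flat, hence trivial. It follows that $Q\sim_{\mathbb Q}0$ and that $f_*\cO_X(A)$ is trivial on $Z$.
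\end{proof}

\end{document}
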